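\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Every planar graph is 3-dynamically 8-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring of a graph is $r$-dynamic if at least $\min\{r,d(v)\}$ colors appear on the neighbors of every vertex $v$.
Extending Wegner's conjecture on squares, Song, Fan, Chen, Sun and Lai \cite{SFCSL} conjectured that every planar graph has an $r$-dynamic coloring with $r+5$ colors when $3\le r\le 7$.
For $r=3$, Loeb, Mahoney, Reiniger and Wise \cite{LMRW} showed that 10 colors suffice, and Wei and Chen \cite{WC} recently lowered this to 9.
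We prove that 8 colors suffice, which settles the case $r=3$ of the conjecture.
The same argument gives a 4-dynamic coloring with 16 colors.
\end{abstract}

\tableofcontents

\section{Introduction}

All graphs are finite and simple. We write $N(v)$ for the neighborhood of a vertex $v$, $d(v)$ for its degree, and $\Delta(G)$ for the maximum degree of $G$.
In a vertex coloring, $v$ \emph{sees} the colors that appear on $N(v)$.
A proper coloring is \emph{$r$-dynamic}, or \emph{$r$-hued}, if every vertex $v$ sees at least $\min\{r,d(v)\}$ colors.
Let $\chi_r(G)$ be the least number of colors in such a coloring of $G$.
Thus $\chi_1(G)=\chi(G)$, and $\chi_r(G)$ is the chromatic number of the square $G^2$ whenever $r\ge\Delta(G)$.

Song, Fan, Chen, Sun and Lai \cite{SFCSL} proposed the following conjecture.

\begin{conjecture}[\cite{SFCSL}]\label{conj}
If $G$ is a planar graph, then
\[
\chi_r(G)\le
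\begin{cases}
r+3 & \text{if } 1\le r\le 2,\\
r+5 & \text{if } 3\le r\le 7,\\
\lfloor 3r/2\rfloor+1 & \text{if } r\ge 8.
\end{cases}
\]
\end{conjecture}

For $r\ge4$, Conjecture \ref{conj} contains Wegner's conjecture \cite{Wegner} on squares of planar graphs of maximum degree $r$, and it drops the bound on the degree.
The case $r=1$ is the Four Color Theorem.
The case $r=2$ was proved by Chen, Fan, Lai, Song and Sun \cite{CFLSS} and sharpened by Kim, Lee and Park \cite{KLP}.
For $r\ge8$, Hu, Kong, Wang and Yang \cite{HKWY} proved $\chi_r(G)\le 2r+8$.
A current account of the conjecture is given in \cite{GU}.

The first open case has been $r=3$, where the conjectured bound is 8.
It was known to hold for several classes of planar graphs.
If $\Delta(G)\le3$, then $\chi_3(G)\le 8$ by Wegner \cite{Wegner}, and in fact $\chi_3(G)\le7$ by Thomassen \cite{Thomassen}.
Kim, Lian, Nakamoto and Ozeki \cite{KLNO} proved the list version of Thomassen's bound when $G$ has no 5-cycle.
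Song, Lai and Wu \cite{SLW} verified the bound 8 for girth at least 6, and Asayama, Kawasaki, Kim, Nakamoto and Ozeki \cite{AKKNO} showed that 5 colors suffice for triangulations.
For arbitrary planar graphs, Loeb, Mahoney, Reiniger and Wise \cite{LMRW} proved $\chi_3(G)\le10$.
The best bound so far was $\chi_3(G)\le 9$, due to Wei and Chen \cite{WC}.

\medskip
Our main theorem settles this case.

\begin{theorem}\label{main}
If $G$ is a planar graph, then $\chi_3(G)\le 8$.
\end{theorem}

The bound is within one of the optimum.
To see this, subdivide the three edges at one vertex of $K_4$.
The result is a subcubic planar graph with seven vertices and diameter two, so it needs seven colors \cite{Wegner}.

The proof also gives a bound for $r=4$.
The best earlier bound that we know for all planar graphs is $\chi_4(G)\le\chi_8(G)\le24$, from \cite{HKWY}.

\begin{theorem}\label{four}
If $G$ is a planar graph, then $\chi_4(G)\le16$.
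\end{theorem}

We use a standard reduction that also appears in \cite{KLNO}.
There a vertex of degree two is deleted and its neighbors are joined, so that a constraint at distance two becomes an edge of a smaller planar graph.
We apply this reduction, together with its standard analogue for degree three, to a whole part of a vertex partition at once.
As in \cite{KLNO}, we then exclude a list of local configurations from an extremal object.
Here that object is a partition, and the Four Color Theorem finishes the proof, so neither discharging nor the Combinatorial Nullstellensatz is needed.

Two further ideas come from earlier work.
Splitting the vertices into two classes with disjoint palettes, and applying the Four Color Theorem to the constraints within a class, is the plan of Thomassen's proof \cite{Thomassen}.
The exchange argument for a maximum cut is classical; see Lov\'asz \cite{Lovasz}.
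The observation we add is that a maximum cut makes the required constraints planar on both sides, whatever the degrees are.

The bounds of \cite{LMRW} and \cite{WC} also hold for list coloring.
Our proof uses disjoint palettes, and it does not give a list version.
The following question therefore remains.

\begin{question}
Is every planar graph 3-dynamically 7-colorable?
Does Theorem \ref{main} hold for list coloring?
\end{question}

Section \ref{prelim} introduces the tools, including a lemma that turns a vertex partition into a coloring.
Section \ref{summary} lists the configurations that are absent from a maximum cut.
Theorems \ref{main} and \ref{four} are proved in Section \ref{proof}, and the configurations are treated in Section \ref{reducible}.

\section{Preliminary}\label{prelim}

We use two published results. The second is needed only for Theorem \ref{four}.

\begin{theorem}[Four Color Theorem \cite{AH,RSST}]\label{4ct}
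Every planar graph has a proper coloring with at most four colors.
\end{theorem}

\begin{theorem}[\cite{KLP}]\label{klp}
If $G$ is a connected planar graph other than $C_5$, then $\chi_2(G)\le4$.
\end{theorem}

To \emph{eliminate} a vertex means to delete it and to join every two of its neighbors that are not already adjacent.

\begin{lemma}\label{eliminate}
Let $H$ be a planar graph, and let $S$ be an independent set of $H$ whose vertices have degree at most three.
Then the graph obtained by eliminating all vertices of $S$ is planar.
\end{lemma}

\begin{proof}
Eliminating a vertex of $S$ does not change the neighborhood of any other vertex of $S$, because $S$ is independent.
So it is enough to treat a single vertex $v$.
Fix a plane drawing of $H$.

If $d(v)\le1$, then we only delete $v$.
If $d(v)=2$, then the two edges at $v$ together form a curve joining its neighbors, and this curve serves as the new edge if one is needed.

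Suppose that $d(v)=3$, and let $x_1,x_2,x_3$ be the neighbors of $v$ in clockwise order, with indices taken modulo 3.
For each $i$, draw a curve from $x_i$ to $x_{i+1}$ that runs closely along the path $x_ivx_{i+1}$, on the side of the corner between the consecutive edges $vx_i$ and $vx_{i+1}$.
These three curves cross neither each other nor any edge of $H$.
Now delete $v$, and discard any new curve whose ends were already adjacent.
This gives a plane drawing of the required graph.
\end{proof}

Let $\mathcal P=(V_1,\dots,V_k)$ be a partition of $V(G)$, in which parts may be empty and need not be independent.
For a vertex $v\in V_j$, define
\[
s_{\mathcal P}(v)=\min\{1,|N(v)\cap V_j|\}+\sum_{i\ne j}\min\{3,|N(v)\cap V_i|\}.
\]

\begin{lemma}\label{partition}
Let $G$ be a planar graph, and let $\mathcal P$ be a partition of $V(G)$ into $k$ parts.
Then $G$ has a proper coloring with at most $4k$ colors in which every vertex $v$ sees at least $s_{\mathcal P}(v)$ colors.
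\end{lemma}

\begin{proof}
Write $\mathcal P=(V_1,\dots,V_k)$.
For each $i$ and each $v\notin V_i$, choose a set
\[
T_i(v)\subseteq N(v)\cap V_i
\qquad\text{with}\qquad
|T_i(v)|=\min\{3,|N(v)\cap V_i|\}.
\]
Let $H_i$ be the spanning subgraph of $G$ that consists of the edges with both ends in $V_i$, together with the edges $vx$ for $v\notin V_i$ and $x\in T_i(v)$.
Then $H_i$ is planar.
The set $V(G)\setminus V_i$ is independent in $H_i$, and each of its vertices has degree at most three in $H_i$.

Let $G_i$ be obtained from $H_i$ by eliminating all vertices of $V(G)\setminus V_i$.
By Lemma \ref{eliminate}, $G_i$ is a planar graph with vertex set $V_i$.
It contains every edge of $G$ inside $V_i$, and every set $T_i(v)$ is a clique of $G_i$.
By Theorem \ref{4ct}, $G_i$ has a proper coloring from the palette
\[
Q_i=\{4i-3,\,4i-2,\,4i-1,\,4i\}.
\]
These $k$ colorings together define a coloring $\phi$ of $G$.

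The coloring $\phi$ is proper.
Indeed, an edge inside $V_i$ belongs to $G_i$, and the ends of any other edge receive colors from different palettes.

Now let $v\in V_j$.
For each $i\ne j$, the clique $T_i(v)$ shows that $v$ sees at least $\min\{3,|N(v)\cap V_i|\}$ colors of $Q_i$.
If $v$ has a neighbor in $V_j$, then it also sees a color of $Q_j$.
The palettes are disjoint, so $v$ sees at least $s_{\mathcal P}(v)$ colors in total.
\end{proof}

\section{Summary of reducible configurations}\label{summary}

Let $\mathcal P=(V_1,V_2)$ be a partition of the vertex set of a graph $G$.
For a vertex $v$, let $p(v)$ be the number of its neighbors in its own part, and let $q(v)$ be the number of its neighbors in the other part.
Then
\begin{equation}\label{count}
d(v)=p(v)+q(v)
\qquad\text{and}\qquad
s_{\mathcal P}(v)=\min\{1,p(v)\}+\min\{3,q(v)\}.
\end{equation}

We call $\mathcal P$ a \emph{maximum cut} if no partition into two parts has more edges between its parts.
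A configuration is \emph{reducible} if it cannot occur in a maximum cut.
We need only the following two, and both are handled in Lemma \ref{lem-reducible}.

\begin{enumerate}[(1)]
\item Configuration $F_1$ is a vertex with at least two neighbors in its own part and no neighbor in the other part.
\item Configuration $F_2$ is a vertex with at least two neighbors in its own part and exactly one neighbor in the other part.
\end{enumerate}

Their absence gives the following property of a maximum cut.

\begin{itemize}
\item[(A)] If $q(v)\le1$, then $p(v)\le1$.
\end{itemize}

\section{Proofs of Theorems \ref{main} and \ref{four}}\label{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal P=(V_1,V_2)$ be a maximum cut of the planar graph $G$, so that (A) holds.
By Lemma \ref{partition} with $k=2$, it suffices to show that
\[
s_{\mathcal P}(v)\ge\min\{3,d(v)\}
\]
for every vertex $v$.
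We use \eqref{count} and distinguish three cases according to $q(v)$.

\medskip
\noindent (1) The case $q(v)\le1$.\\
By (A), we have $p(v)\le1$.
Hence $s_{\mathcal P}(v)=p(v)+q(v)=d(v)$.

\medskip
\noindent (2) The case $q(v)=2$.\\
If $p(v)=0$, then $s_{\mathcal P}(v)=2=d(v)$.
If $p(v)\ge1$, then $s_{\mathcal P}(v)=1+2=3$.

\medskip
\noindent (3) The case $q(v)\ge3$.\\
Here $s_{\mathcal P}(v)\ge\min\{3,q(v)\}=3$.

\medskip
So the coloring given by Lemma \ref{partition} is 3-dynamic, and it uses at most eight colors.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
We may assume that $G$ is connected.
We may also assume that $G\ne C_5$, since $C_5$ can be given five distinct colors.
By Theorem \ref{klp}, $G$ has a 2-dynamic coloring with at most four colors.
Let $\mathcal P=(V_1,V_2,V_3,V_4)$ be its color classes.
No vertex has a neighbor in its own part.

Let $v$ be a vertex.
If every part contains at most three neighbors of $v$, then $s_{\mathcal P}(v)=d(v)$.
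Otherwise some part contains at least four neighbors of $v$.
Since the coloring is 2-dynamic, a second part also contains a neighbor of $v$, and so $s_{\mathcal P}(v)\ge3+1=4$.

In both cases $s_{\mathcal P}(v)\ge\min\{4,d(v)\}$.
Lemma \ref{partition} with $k=4$ now gives a 4-dynamic coloring with at most 16 colors.
\end{proof}

\section{Proofs of reducible configurations}\label{reducible}

It remains to justify property (A).

\begin{lemma}\label{lem-reducible}
Neither $F_1$ nor $F_2$ occurs in a maximum cut.
\end{lemma}

\begin{proof}
Suppose that a maximum cut has a vertex $v$ with $p(v)\ge2$ and $q(v)\le1$.
Move $v$ to the other part.
The $p(v)$ edges from $v$ to its former part enter the cut, the other $q(v)$ edges at $v$ leave the cut, and no other edge is affected.
The cut therefore gains $p(v)-q(v)\ge1$ edges, which contradicts its maximality.
\end{proof}

This completes the proof of Theorem \ref{main}.

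\begin{remark}\rm
The proof of Theorem \ref{main} uses only the absence of $F_1$ and $F_2$, so a maximum cut need not be computed.
Starting from any partition of an $n$-vertex planar graph, the move in Lemma \ref{lem-reducible} can be made at most $|E(G)|\le3n$ times before both configurations disappear.
Together with the quadratic four-coloring algorithm of \cite{RSST}, this finds a 3-dynamic 8-coloring in time $O(n^2)$.
\end{remark}

\end{document}
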